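\documentclass{amsart}
\usepackage[a4paper,margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}{Question}[section]
\newtheorem*{remark}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\FF{\mathbb{F}_2}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\title[Extensions of weight systems to graphs]{$\fsl(2)$-weight system extends to graphs at exactly four points, and all extensions are unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

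\begin{document}

\begin{abstract}
Fomichev, Karev, Pavutnitskiy and Usanov found by computer that a specialization of the $\fsl(2)$-weight system can extend to a graph 4-invariant only at four values of the Casimir element. They conjectured that it does extend at the one undecided value, $c=-\frac{3}{32}$. We prove this by an explicit formula. We also solve Lando's problem: modulo 4T-relations, every graph is a linear combination of intersection graphs. Hence no weight system has more than one extension. The proof describes all 4-invariants, and shows that the space of primitive elements of graphs modulo 4T has dimension $\lfloor 5n/2\rfloor-10$ in each degree $n\ge6$. It also gives a certificate of non-extendability that can be checked by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and history}
Finite type knot invariants are governed by weight systems, that is, by functions on chord diagrams that satisfy the 4T-relations~\cite{CDM}. S.~Lando~\cite{L00} introduced 4T-relations for graphs. A graph invariant satisfying them is called a 4-invariant. Evaluated on intersection graphs it gives a weight system, and we say that this weight system \emph{extends} to the 4-invariant.

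The $\fsl(2)$-weight system $w$ takes values in $\C[c]$ and depends only on the intersection graph~\cite{CL07}. Lando posed two questions about extensions.

\begin{question}[see \cite{CL07,KL22}]\label{q:sl2}
Does $w$ extend to a 4-invariant, and is the extension unique?
\end{question}

\begin{question}[see {\cite[Section~1.3]{KL22}}]\label{q:span}
Is every graph equivalent, modulo 4T-relations, to a linear combination of intersection graphs?
\end{question}

The second question asks precisely whether extensions are always unique. Computations of I.~Dynnikov (reported in~\cite{KL22}) and E.~Krasilnikov~\cite{Kr21} answered both questions positively for graphs with at most $8$ vertices.

Recently D.~Fomichev, M.~Karev, F.~Pavutnitskiy and S.~Usanov~\cite{FKPU} answered Question~\ref{q:sl2} negatively. They computed a combination of $3300$ relations that involves only intersection graphs on $9$ vertices, and on which $w$ takes the value
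\[
\Pi(c)=c\left(c-\tfrac38\right)(c-1)\left(c+\tfrac3{32}\right).
\]
So only the specializations at the roots of $\Pi$ can extend. Extensions are known at $c=0$, at $c=\frac38$~\cite{FK25} and at $c=1$~\cite{FKPU}. At $c=-\frac3{32}$, existence and uniqueness were verified in~\cite{FKPU} up to $10$ vertices, and existence in general is their Conjecture~4.1. Uniqueness was left open for all four values.

We settle these problems. Let $\mathbb G_n$ be the complex vector space spanned by graphs on $n$ vertices and $\mathbb I_n$ the subspace spanned by intersection graphs. Put $\cF_n=\mathbb G_n/\mathrm{4T}$, and let $\cK_n$ be the kernel of $\mathbb I_n\to\cF_n$. A linear function on $\mathbb I_n$ extends if and only if it vanishes on $\cK_n$. To a graph $G$ with vertex set $V$ we associate the polynomial
\[
F_G(t)=\sum_{U\subseteq V}(-1)^{|E(G|_U)|}\prod_{v\in U}t_v .
\]

\begin{theorem}\label{thm:sl2}\leavevmode
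\begin{enumerate}
\item The specialization of $w$ at $c=c_0$ extends to a 4-invariant if and only if $c_0\in\{0,\frac38,1,-\frac3{32}\}$. Each of the four extensions is unique. At $c=-\frac3{32}$ it is
\[
\xi(G)=\left(-\tfrac1{32}\right)^{|V|}\Bigl[\prod_{v\in V}t_v^2\Bigr]\,F_G(t)^{-2},
\]
where the brackets denote a coefficient of the power series.
\item For every $n$, the space $w(\cK_n)$ consists of all multiples of $\Pi$ of degree at most $n-5$.
\end{enumerate}
\end{theorem}

Uniqueness is a special case of the positive answer to Question~\ref{q:span}.

\begin{theorem}\label{thm:span}
Modulo 4T-relations, every graph is a linear combination of outerplanar intersection graphs. Consequently, a weight system has at most one extension to a 4-invariant.
\end{theorem}

Its proof determines the Hopf algebra $\cF=\bigoplus_n\cF_n$. Denote by $P_n\subset\cF_n$ the subspace of primitive elements.

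\begin{theorem}\label{thm:dim}\leavevmode
\begin{enumerate}
\item The dimension of $P_n$ is $1,1,1,2,3$ for $n=1,\dots,5$, and $\lfloor 5n/2\rfloor-10$ for $n\ge6$.
\item A weight system of degree $n$ extends to a 4-invariant if and only if it is a polynomial, with respect to convolution, in the homogeneous components of the weight systems of the standard representations of $\fsl(2^r)$ and $\fso(2^r)$ and the spinor representations of $\fso(N)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{r|cccccccccc}
$n$&1&2&3&4&5&6&7&8&9&10\\ \hline
$\dim P_n$&1&1&1&2&3&5&7&10&12&15\\
$\dim\cF_n$&1&2&3&6&10&19&32&57&94&159
\end{tabular}
\medskip
\caption{The dimensions given by Theorem~\ref{thm:dim}.}
\end{table}

In Section~\ref{s:fourier} a Fourier transform turns the 4T-relations into the basic moves of Brown and Humphries. The known classification of graphs under these moves then bounds $\dim P_n$ from above. In Section~\ref{s:span} we reach this bound using intersection graphs alone, which proves Theorems~\ref{thm:span} and~\ref{thm:dim}. Section~\ref{s:osc} constructs $\xi$ and proves the two recurrent relations conjectured in~\cite{FKPU}. Section~\ref{s:cert} gives a short certificate and completes the proof of Theorem~\ref{thm:sl2}. The only computer result we use is that of~\cite{Kr21}, and it enters only in part~(2) of Theorem~\ref{thm:sl2}.

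Several ingredients come from earlier work. Alternating sums over spanning subgraphs, the operation of adding a leaf, and the simplest of our state sums (which counts 3-colorings) are studied by Karev~\cite{Ka23}. The weight systems of the standard representations were extended to graphs by Mellor~\cite{M03}, and Lieberum~\cite{Li00} counted the generators they provide. Our polynomial ring in Section~\ref{s:span} plays the role that Vogel's algebra~\cite{V11} plays in~\cite{Li00}. The formula for $\xi$ is suggested by the principle that oscillators are spinors in negative dimension~\cite{CK82}. It is analogous to Westbury's inverse square formula for spin networks~\cite{W98}, and our proof is of the same Gaussian type as the one in~\cite{CM11}.

\subsection{The \texorpdfstring{$\fsl(2)$}{sl(2)}-weight system}
We write a chord diagram $D$ as a cyclic word in which every letter occurs twice, and denote its intersection graph by $\Gamma_D$. As in~\cite{FKPU}, 1T-relations are not imposed and $\fsl(2)$ carries the Killing form.

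Let $x_1,x_2,x_3$ be an orthonormal basis of $\fsl(2)$ and $c=\sum x_\alpha^2$. To compute $w(D)$, cut the word anywhere, replace both occurrences of each letter by the same $x_\alpha$, multiply in $U(\fsl(2))$, and sum over all choices of indices. The result is a polynomial in $c$ of degree equal to the number of chords. The function $w$ is multiplicative, and adding a leaf to the intersection graph multiplies it by $c-\frac12$~\cite{CV97}. The same construction applies to any metrized Lie algebra, and the normalized trace in a representation gives a numerical weight system.

\subsection{Graphs and 4-invariants}
All graphs are simple. Let $a,b$ be distinct vertices of $G$. The graph $G'_{ab}$ is obtained by switching the adjacency of $a$ and $b$. The graph $\widetilde G_{ab}$ is obtained by switching the adjacency of $a$ and $u$ for every neighbor $u\neq a$ of $b$.

\begin{definition}
A graph invariant $f$ is a \emph{4-invariant} if, for all $G,a,b$,
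\begin{equation}\label{eq:4T}
f(G)-f(G'_{ab})=f(\widetilde G_{ab})-f\bigl((\widetilde G_{ab})'_{ab}\bigr).
\end{equation}
\end{definition}

Disjoint union and the coproduct $G\mapsto\sum_{U\subseteq V}G|_U\otimes G|_{V\setminus U}$ make $\cF$ a connected graded Hopf algebra, commutative and cocommutative~\cite{L00}. By the Milnor--Moore theorem, $\cF$ is the symmetric algebra of $\bigoplus_nP_n$. The product dual to the coproduct is the convolution of 4-invariants. Chord diagrams modulo 4T form a Hopf algebra $\mathcal A$ of the same kind, and $D\mapsto\Gamma_D$ induces a Hopf algebra map $\mathcal A\to\cF$.

For a graph $K$ on $V$ put
\[
\langle K\rangle=2^{-|E(K)|}\sum_{E'\subseteq E(K)}(-1)^{|E'|}\,(V,E').
\]
Up to normalization, this is the graph $K$ with red edges of~\cite{Ka23}. If $K$ is connected, then $\langle K\rangle$ is primitive. Indeed, for $\varnothing\ne U\ne V$ some edge of $K$ joins $U$ to $V\setminus U$, and switching it cancels the corresponding terms of the coproduct in pairs.

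\section{4-invariants are functions on classes of graphs under basic moves}\label{s:fourier}

\subsection{The Fourier transform}
The graphs on a fixed vertex set $V$ form a vector space over $\FF$, with the pairing $G\cdot H=|E(G)\cap E(H)|\bmod 2$. Every function on this space has a unique expansion
\[
f(G)=\sum_H\widehat f(H)\,(-1)^{G\cdot H}.
\]
The function $f$ is invariant under permutations of $V$ if and only if $\widehat f$ is.

\begin{definition}[\cite{BH86}]
A \emph{basic move} replaces $H$ by $\widetilde H_{ab}$, where $ab$ is an \emph{edge} of $H$. Two graphs are in the same \emph{class} if they are related by basic moves and isomorphisms.
\end{definition}

\begin{proposition}\label{p:fourier}
A graph invariant $f$ is a 4-invariant if and only if $\widehat f$ is constant on classes.
\end{proposition}
\begin{proof}
The left-hand side of~\eqref{eq:4T} equals $2\sum_{H\ni ab}\widehat f(H)(-1)^{G\cdot H}$. In terms of adjacency matrices,
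\[
\widetilde G_{ab}\cdot H=G\cdot H+\sum_{u\ne a,b}G_{bu}H_{au}=G\cdot\widetilde H_{ba}.
\]
The involution $H\mapsto\widetilde H_{ba}$ preserves the set of graphs containing $ab$. Hence the right-hand side of~\eqref{eq:4T} equals $2\sum_{H\ni ab}\widehat f(\widetilde H_{ba})(-1)^{G\cdot H}$. The two sums agree for all $G$ exactly when $\widehat f(H)=\widehat f(\widetilde H_{ba})$ for all $H$ containing $ab$.
\end{proof}

\begin{corollary}\label{c:classes}
The dimension of $P_n$ is the number $b_n$ of classes of connected graphs on $n$ vertices.
\end{corollary}
\begin{proof}
A basic move acts inside one connected component and keeps it connected. So a class of graphs is a multiset of classes of connected graphs, and Proposition~\ref{p:fourier} gives
\[
\sum_n\dim\cF_n\,\zeta^n=\prod_{n\ge1}(1-\zeta^n)^{-b_n}.
\]
The Milnor--Moore theorem gives the same product with $\dim P_n$ in place of $b_n$.
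\end{proof}

\subsection{The number of classes}
A graph $H$ on $V$ defines the quadratic form $Q_H(x)=\sum_vx_v+\sum_{uv\in E(H)}x_ux_v$ on $\FF^V$. We use the following classification, due to Brown and Humphries and to Janssen. The statements are collected in~\cite[Section~2]{S05}.

\begin{theorem}[{\cite[Part II, Theorems 3.3, 4.1, 4.2]{BH86}, \cite{J83}}]\label{t:BH}
Let $n\ge3$.
\begin{enumerate}
\item The class of every connected graph on $n$ vertices contains a tree.
\item A tree on $n$ vertices that does not contain the Dynkin tree $E_6$ is in the class of one of $n-2$ brooms. A broom is a path on $m$ vertices, $2\le m\le n-1$, with $n-m$ leaves attached to one end.
\item Two trees that contain $E_6$ and have isomorphic quadratic forms are in the same class.
\end{enumerate}
\end{theorem}

Put $d_1=d_2=1$, $d_n=n-2$ for $3\le n\le5$, and $d_n=\lfloor5n/2\rfloor-10$ for $n\ge6$.

\begin{corollary}\label{c:upper}
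We have $\dim P_n\le d_n$.
\end{corollary}
\begin{proof}
For $n\le5$ no tree contains $E_6$, and the claim follows. Let $m=n-6\ge0$. The adjacency matrix of $E_6$ is invertible over $\FF$. So the form of a tree containing $E_6$ is the orthogonal sum of $Q_{E_6}$ and a quadratic form on $\FF^m$.

A quadratic form on $\FF^m$ is determined up to isomorphism by the rank of its polar form, by whether it vanishes on the radical, and, if it does, by its Arf invariant. Thus $1+2\lfloor m/2\rfloor$ forms vanish on the radical and $\lceil m/2\rceil$ do not. Therefore
\[
b_n\le(n-2)+1+m+\lfloor m/2\rfloor=d_n.\qedhere
\]
\end{proof}

\subsection{State sums}\label{ss:states}
Let $W$ be a finite-dimensional $\FF$-space with an alternating form $\omega$. Call $S\subseteq W$ \emph{closed} if $x+y\in S$ whenever $x,y\in S$ and $\omega(x,y)=1$. Let $\Omega_S$ be the graph on $S$ in which $x$ and $y$ are adjacent when $\omega(x,y)=1$. Define
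\[
Z_S(G)=\sum_{x\colon V\to S}\ \prod_{uv\in E(G)}(-1)^{\omega(x_u,x_v)} .
\]

\begin{lemma}\label{l:state}
If $S$ is closed, then $Z_S$ is a 4-invariant. The value $Z_S(\langle K\rangle)$ is the number of graph homomorphisms $K\to\Omega_S$.
\end{lemma}
\begin{proof}
The coefficient $\widehat{Z_S}(H)$ counts the colorings $x\colon V\to S$ for which $(\omega(x_u,x_v))$ is the adjacency matrix of $H$. If $ab$ is an edge of $H$, then replacing $x_a$ by $x_a+x_b$ is a bijection between these colorings and the ones for $\widetilde H_{ab}$. So Proposition~\ref{p:fourier} applies. For the second claim, note that
\[
Z_S(\langle K\rangle)=\sum_x\prod_{uv\in E(K)}\frac{1-(-1)^{\omega(x_u,x_v)}}2 .\qedhere
\]
\end{proof}

We need three families of closed sets. They are familiar from the theory of cotriangular spaces~\cite{H89} and of Lie algebras generated by Pauli matrices~\cite{ACEB}. Let $q=2^r$.
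\begin{enumerate}
\item[(a)] $S$ is the set of nonzero vectors of $\FF^{2r}$, and $\omega$ is non-degenerate.
\item[(b)] $S=\{x\in\FF^{2r}: Q(x)=1\}$, where $Q=x_1x_2+\dots+x_{2r-1}x_{2r}$ and $\omega$ is its polar form.
\item[(c)] $S$ is the set of vectors of weight $2$ in $\FF^N$, and $\omega$ is the dot product on the vectors of even weight.
\end{enumerate}

\begin{lemma}\label{l:lie}
Up to a factor $\mathrm{const}^{|V|}$, the function $D\mapsto Z_S(\Gamma_D)$ is the weight system of the standard representation of $\fsl(q)$ in case~(a), of the standard representation of $\fso(q)$ in case~(b), and of the spinor representation of $\fso(N)$ in case~(c).
\end{lemma}
\begin{proof}
Each of these matrix Lie algebras has an orthogonal basis $(\gamma_x)_{x\in S}$ of vectors of equal length, with $\gamma_x^2=1$ and $\gamma_x\gamma_y=(-1)^{\omega(x,y)}\gamma_y\gamma_x$. In case~(a) take the non-identity $r$-fold tensor products of Pauli matrices and the unit matrix. In case~(b) take the skew-symmetric ones among them. In case~(c) take $\sqrt{-1}\,\varepsilon_l\varepsilon_m$, $l<m$, where the $\varepsilon_l$ generate the Clifford algebra. The product of the $\gamma_{x_v}$ along the word $D$ is then the sign that appears in $Z_S(\Gamma_D)$.
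\end{proof}

\section{Every graph is a combination of intersection graphs}\label{s:span}

\subsection{Theta graphs}
For $a,i,j\ge0$ we define a graph $\Theta_{a;i,j}$ on $a+i+j+2$ vertices. Start with an edge $uv$, add two paths $u\,y_1\cdots y_i\,v$ and $v\,z_1\cdots z_j\,u$, and attach $a$ leaves to $u$. A path without inner vertices is identified with the edge $uv$. This graph is connected and outerplanar.

Consider two cyclic words, divided into blocks of two letters:
\begin{equation}\label{eq:words}
\begin{aligned}
&(u\,y_1)(y_1y_2)\cdots(y_i\,v)\ (v\,z_1)(z_1z_2)\cdots(z_j\,u),\\
&(v\,y_i)(y_iy_{i-1})\cdots(y_1\,u)\ (v\,z_1)(z_1z_2)\cdots(z_j\,u).
\end{aligned}
\end{equation}
If $i=0$ or $j=0$, the corresponding half consists of a single block. Let $\mathcal D_{i,j}$ be the signed sum of the $2^{i+j+3}$ chord diagrams obtained from these words by reversing any set of blocks. Each reversal contributes the sign $-1$, and the second word carries an additional $-1$.

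\begin{lemma}\label{l:circle}
Every spanning subgraph of $\Theta_{a;i,j}$ is an intersection graph. The intersection graph map sends $2^{-(i+j+3)}\mathcal D_{i,j}$ to $\langle\Theta_{0;i,j}\rangle$.
\end{lemma}
\begin{proof}
No two chords of the first word cross, and in the second word only $u$ and $v$ cross. The blocks of either word correspond to the edges of the two paths. Reversing a block switches the corresponding edge of the intersection graph and nothing else. So all spanning subgraphs of $\Theta_{0;i,j}$ occur. Leaves and isolated vertices can be added to any intersection graph, which proves the first claim.

Let $\sigma_e$ be the operator that switches the edge $e$. The image of $2^{-(i+j+3)}\mathcal D_{i,j}$ is the result of applying $\prod_e\frac12(1-\sigma_e)$ to the edgeless graph, where $e$ runs over $uv$ and the edges of both paths. The factors are commuting idempotents, so a repeated factor for $uv$ has no effect. The result is $\langle\Theta_{0;i,j}\rangle$.
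\end{proof}

The first claim also follows from the fact that all outerplanar graphs are intersection graphs~\cite{WP85}.

\subsection{A ring of polynomials}
Let $R=\C[k,s,p]$, graded by $\deg k=\deg s=1$ and $\deg p=2$. Define $(e_i)_{i\ge-1}$ by the initial values
\[
e_{-1}=0,\qquad e_0=1,\qquad e_1=k/2
\]
and the linear recurrence with characteristic polynomial $(\zeta-k)(\zeta^2-s\zeta+p)$. Then $e_i\in R_i$. The differences $h_i=e_i-ke_{i-1}$ satisfy
\[
h_0=1,\qquad h_1=-k/2,\qquad h_{i+2}=sh_{i+1}-ph_i .
\]

For $n\ge2$, let $T_n$ be the vector space with a basis of symbols $[a;i,j]$, where $a+i+j=n-2$. Define linear maps $\theta\colon T_n\to\mathbb I_n$ and $\rho\colon T_n\to R_{n-2}$ by
\[
\theta[a;i,j]=\langle\Theta_{a;i,j}\rangle,\qquad \rho[a;i,j]=k^ae_ie_j .
\]
Two elements of $R$, of degrees $2$ and $5$, will control everything:
\[
\Delta=h_0h_2-h_1^2=-\Bigl(p+\frac{ks}2+\frac{k^2}4\Bigr),\qquad
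\Phi=s\,(2s^2+p)\,(k^2-4s^2+16p).
\]

\begin{lemma}\label{l:image}
The space $\rho(T_n)$ contains $k^{n-2}$ and $\Delta R_{n-4}$.
\end{lemma}
\begin{proof}
Since $h_i=e_i-ke_{i-1}$, this space contains every $k^ah_ih_j$ with $a+i+j=n-2$, and in particular $k^{n-2}$. For $0\le i\le j$ put $m_{ij}=h_ih_{j+1}-h_{i+1}h_j$. The recurrence gives $m_{i+1,j+1}=p\,m_{ij}$. The sequence $(m_{0j})_j$ satisfies the same recurrence as $(h_j)$ and begins with $0,\Delta$. Hence
\begin{equation}\label{eq:minor}
m_{ij}=\Delta\,p^i\,U_{j-i},\qquad\text{where}\quad U_0=0,\quad U_1=1,\quad U_{l+2}=sU_{l+1}-pU_l .
\end{equation}
For $l\ge1$ the polynomial $U_l$ is monic of degree $l-1$ in $s$. So the homogeneous elements $k^ap^iU_l$ form a basis of $R$, and the lemma follows.
\end{proof}

\subsection{Values of the state sums}

\begin{lemma}\label{l:three}
Let $\tau\in T_n$. If $Z_S(\theta(\tau))=0$ for all $S$ in the families (a), (b), (c), then $\Phi$ divides $\rho(\tau)$.
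\end{lemma}
\begin{proof}
Take $r\ge3$ and $N\ge5$. Each graph $\Omega_S$ is strongly regular: all degrees equal $k$, adjacent vertices have $k/2$ common neighbors, and distinct non-adjacent vertices have $\mu$ common neighbors. With $s=k/2-\mu$ and $p=\mu-k$, the parameters are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|c}
&k&\mu&s&p&\text{vanishing factor of }\Phi\\ \hline
\text{(a)}&q^2/2&q^2/4&0&-q^2/4&s\\
\text{(b)}&q(q-2)/4&q(q-4)/8&q/4&-q^2/8&2s^2+p\\
\text{(c)}&2N-4&4&N-6&8-2N&k^2-4s^2+16p
\end{array}
\]
Cases~(a) and~(c) are direct counts. In case~(b) we have $|S|=(q^2-q)/2$, and for $y\ne0$
\[
\sum_{z\in S}(-1)^{\omega(y,z)}=-\tfrac q2\,(-1)^{Q(y)} .
\]
So $k=\frac12(|S|-\frac q2)$, and distinct $x,y\in S$ have $\frac14\bigl(|S|-q-\frac q2(-1)^{\omega(x,y)}\bigr)$ common neighbors. This agrees with the table.

The adjacency matrix $A$ of $\Omega_S$ satisfies $A^2-sA+p=\mu J$, where $J$ is the all-ones matrix. Hence $(A-k)(A^2-sA+p)=0$. For adjacent $x,y$, the entries $(A^{i+1})_{xy}$ with $i=-1,0,1$ are $0,1,k/2$. It follows that $(A^{i+1})_{xy}=e_i(k,s,p)$ for all $i$.

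To count homomorphisms $\Theta_{a;i,j}\to\Omega_S$, choose first the image of the edge $uv$, then the two paths, then the leaves. The count is $|S|k\cdot e_ie_j\cdot k^a$. By Lemma~\ref{l:state},
\[
Z_S(\theta(\tau))=|S|\,k\cdot\rho(\tau)(k,s,p).
\]

Thus $\rho(\tau)$ vanishes at all the points in the table. Reduce it modulo one of the three factors of $\Phi$, by eliminating $s$ in case~(a) and $p$ in cases~(b) and~(c). The remainder is a weighted homogeneous polynomial in two variables that vanishes on the corresponding family. The ratio $p/k^2$ in case~(a), and the ratio $s/k$ in cases~(b) and~(c), take infinitely many values. So each remainder is zero. The three factors are pairwise coprime, and therefore $\Phi$ divides $\rho(\tau)$.
\end{proof}

\subsection{The structure of the primitive subspace}

\begin{theorem}\label{t:main}
Let $n\ge2$. Then $\dim P_n=d_n$, and the map $T_n\to P_n$ induced by $\theta$ is surjective. The element $\theta(\tau)$ vanishes modulo 4T-relations if and only if $\Phi$ divides $\rho(\tau)$.
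\end{theorem}
\begin{proof}
Let $L$ be the kernel of $T_n\to P_n$, and let $L'=\{\tau\in T_n:\Phi\mid\rho(\tau)\}$. Lemmas~\ref{l:state} and~\ref{l:three} give $L\subseteq L'$.

The polynomial $\Delta$ is irreducible and does not divide $\Phi$, so multiplication by $\Delta$ is injective on $R/(\Phi)$. Both $\Delta$ and $\Phi$ vanish at $(k,s,p)=(2,0,-1)$, so $k^{n-2}\notin(\Delta,\Phi)$. By Lemma~\ref{l:image},
\[
\dim T_n/L'\ \ge\ 1+\dim R_{n-4}-\dim R_{n-9}.
\]
We have $\dim R_m=\lfloor(m+2)^2/4\rfloor$ for $m\ge-3$. The right-hand side is therefore $1,1,2,3$ for $n=2,3,4,5$. For $n\ge6$ it is
\[
1+\Bigl\lfloor\frac{(n-2)^2}4\Bigr\rfloor-\Bigl\lfloor\frac{(n-7)^2}4\Bigr\rfloor=\Bigl\lfloor\frac{5n}2\Bigr\rfloor-10 .
\]
In every case it equals $d_n$. Together with Corollary~\ref{c:upper} this gives
\[
d_n\le\dim T_n/L'\le\dim T_n/L\le\dim P_n\le d_n .
\]
All these inequalities are equalities, which proves the three assertions.
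\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
The algebra $\cF$ is generated by its primitive elements. By Theorem~\ref{t:main}, it is therefore generated by the one-vertex graph and the elements $\langle\Theta_{a;i,j}\rangle$. By Lemma~\ref{l:circle} these are combinations of outerplanar intersection graphs, a family closed under disjoint union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Part~(1) is contained in Theorem~\ref{t:main}, the case $n=1$ being trivial. By Theorem~\ref{t:main} and Lemma~\ref{l:three}, no nonzero element of $P_n$ is annihilated by all $Z_S$ from the three families. Now $P_n$ is dual to the space of indecomposable elements of degree $n$ in the convolution algebra $\bigoplus_n\cF_n^*$. So the homogeneous components of these $Z_S$ generate that algebra. Restricting to intersection graphs and applying Lemma~\ref{l:lie} gives part~(2).
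\end{proof}

\section{The oscillator representation}\label{s:osc}

\subsection{Extension to graphs}
The polynomial $F_G$ has constant term $1$. Hence
\[
\Xi_N(G)=\Bigl[\prod_{v\in V}t_v^2\Bigr]F_G(t)^N
\]
is defined for all $N\in\C$ and is a polynomial in $N$. By definition, $\xi(G)=(-32)^{-|V|}\,\Xi_{-2}(G)$.

\begin{proposition}\label{p:Xi}
For an integer $N\ge2$, $\Xi_N$ is the state sum of family~(c). Consequently, $\Xi_N$ is a 4-invariant for every $N\in\C$.
\end{proposition}
\begin{proof}
A term of $F_G^N$ contributing to $\Xi_N(G)$ is a sequence of subsets $U_1,\dots,U_N\subseteq V$ that covers each vertex exactly twice. Such a sequence is the same as a coloring by the two-element sets $x_v=\{l:v\in U_l\}$. The signs agree, since $\sum_l|E(G|_{U_l})|=\sum_{uv\in E(G)}|x_u\cap x_v|$. By Lemma~\ref{l:state}, each relation~\eqref{eq:4T} holds for infinitely many $N$, and hence identically in $N$.
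\end{proof}

\begin{theorem}\label{t:osc}
For every chord diagram $D$ we have $w(D)|_{c=-3/32}=\xi(\Gamma_D)$.
\end{theorem}
\begin{proof}
Realize the Weyl algebra as $\C[y,z]$ with the Moyal product, for which
\[
f_1*\dots*f_d=\exp\Bigl(\sum_{l<m}(\partial_{y_l}\partial_{z_m}-\partial_{z_l}\partial_{y_m})\Bigr)\prod_{l=1}^df_l(y_l,z_l)\,\Big|_{y_l=y,\ z_l=z}.
\]
The elements $\mathsf e=z^2/4$, $\mathsf f=-y^2/4$, $\mathsf h=yz/2$ form an $\fsl(2)$-triple. The Casimir tensor of the Killing form becomes
\begin{equation}\label{eq:cas}
\tfrac14(\mathsf e\otimes\mathsf f+\mathsf f\otimes\mathsf e)+\tfrac18\,\mathsf h\otimes\mathsf h
=-\tfrac1{64}(y_1z_2-z_1y_2)^2=-\tfrac1{32}\,[t^2]\exp\bigl(t(y_1z_2-z_1y_2)\bigr).
\end{equation}
We have $\mathsf e*\mathsf f+\mathsf f*\mathsf e=-(y^2z^2+2)/8$ and $\mathsf h*\mathsf h=(y^2z^2-1)/4$, so $c$ maps to $-\frac3{32}$. The image of $w(D)$ in the Weyl algebra is thus the constant $w(D)|_{c=-3/32}$, and we may compute it at $y=z=0$.

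Let $G=\Gamma_D$ have $n$ vertices, and number the ends of the chords $1,\dots,2n$ along the circle. Introduce two skew-symmetric $2n\times2n$ matrices. The first is $B_{lm}=\sgn(m-l)$. The second has $M_{lm}=-M_{ml}=t_v$ if $l<m$ are the ends of the chord $v$, and zeros elsewhere. Placing~\eqref{eq:cas} on every chord gives
\[
w(D)|_{c=-3/32}=\left(-\tfrac1{32}\right)^n\Bigl[\prod_vt_v^2\Bigr]\exp(\partial_y^{\top}B\,\partial_z)\exp(y^{\top}Mz)\Big|_{y=z=0}.
\]
By Wick's formula, the term of degree $d$ in $M$ of the last expression is $\frac1{d!}\sum_{\sigma}\prod_{C}\tr(B^{\top}M)^{|C|}$. Here $\sigma$ runs over the permutations of $d$ elements and $C$ over the cycles of $\sigma$. Summing over $d$, we get
\[
\exp(\partial_y^{\top}B\,\partial_z)\exp(y^{\top}Mz)\Big|_{y=z=0}=\exp\sum_{d\ge1}\frac{\tr(B^{\top}M)^d}d=\det(1+BM)^{-1}.
\]
It remains to show that $\det(1+BM)=F_G(-t)^2$, because the coefficient of $\prod t_v^2$ does not change under $t\mapsto-t$.

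We have $\det(1+BM)=\Pf(B+M^{-1})^2\prod_vt_v^2$. The entry of $B+M^{-1}$ in position $l<m$ is $1-t_v^{-1}$ if $l,m$ are the ends of $v$, and $1$ otherwise. The sign of a perfect matching $\pi$ in the Pfaffian is $(-1)^{\mathrm{cr}(\pi)}$, where $\mathrm{cr}$ counts crossings. Therefore
\[
\Pf(B+M^{-1})=\sum_{U\subseteq V}\ \prod_{v\notin U}(-t_v^{-1})\sum_{\pi\supseteq V\setminus U}(-1)^{\mathrm{cr}(\pi)} .
\]
In the inner sum, $\pi$ consists of the chords in $V\setminus U$ and an arbitrary matching $\nu$ of the ends of the chords in $U$. The number of chords of $\nu$ crossing a fixed chord of $V\setminus U$ has the parity of the number of these ends on one side of it. This parity does not depend on $\nu$. Comparing with the matching $\nu=U$, we find
\[
\mathrm{cr}(\pi)\equiv|E(G)|-|E(G|_U)|+\mathrm{cr}(\nu)\pmod 2 .
\]
Moreover $\sum_\nu(-1)^{\mathrm{cr}(\nu)}=1$ by induction, since the choices of a partner for the first point contribute $1-1+\dots+1$. Hence $\Pf(B+M^{-1})=\pm F_G(-t)\prod_vt_v^{-1}$, as required.
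\end{proof}

\subsection{Recurrent relations}
Let $\varphi$ be the extension of $w$ at $c=\frac38$. The Pauli matrices have squared length $8$ in the Killing form, so Lemma~\ref{l:lie} and uniqueness give $\varphi(G)=8^{-|V|}Z_S(G)$ for $S=\FF^2\setminus\{0\}$.

Let $v$ be a vertex of $G$ with neighbors $a_1,\dots,a_m$, where $m\ge1$. Denote by $G_v$ the graph $G$ with $v$ deleted. Let $\overline G_v$ be $G_v$ with all adjacencies among the $a_i$ switched. For $H=G_v$ or $H=\overline G_v$, the graph $H^{a_1}$ is obtained by applying $H\mapsto\widetilde H_{a_ia_1}$ for $i=2,\dots,m$ and deleting $a_1$. The following relations are Conjectures~4.2 and~3.1 of~\cite{FKPU}.

\begin{proposition}
If $m=2$, then
\[
\xi(G)=-\tfrac{35}{32}\,\xi(G_v)-\tfrac12\,\xi(\overline G_v)-\tfrac3{64}\,\xi(G_v^{a_1}).
\]
For every $m\ge1$,
\[
\varphi(G)=-\tfrac58\,\varphi(G_v)-\tfrac{(-1)^m}2\,\varphi(\overline G_v)+\tfrac3{32}\bigl(\varphi(G_v^{a_1})+(-1)^m\varphi(\overline G_v^{\,a_1})\bigr).
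\]
\end{proposition}
\begin{proof}
For a coloring $x$ put $y=x_{a_1}+\dots+x_{a_m}$. By bilinearity of $\omega$, the sign of a coloring of $H^{a_1}$ in a state sum equals the sign of the coloring of $H$ obtained by setting $x_{a_1}=x_{a_2}+\dots+x_{a_m}$. The latter coloring has $y=0$, but its value $x_{a_1}$ need not lie in $S$.

Let $m=2$ and take family~(c). Split $\Xi_N(G_v)=Y_0+Y_2+Y_4$ according to the weight of $y$. Then $\Xi_N(\overline G_v)=Y_0-Y_2+Y_4$ and $\Xi_N(G_v^{a_1})=Y_0$, so each $Y_l$ is a polynomial in $N$. Summing over $x_v$ multiplies $Y_l$ by $\binom N2-2l(N-l)$. At $N=-2$ we obtain
\[
\Xi_{-2}(G)=3Y_0+19Y_2+51Y_4=35\,\Xi_{-2}(G_v)+16\,\Xi_{-2}(\overline G_v)-48\,\Xi_{-2}(G_v^{a_1}).
\]
Division by $(-32)^{|V|}$ gives the first relation.

Now let $Z=Z_S$ with $S=\FF^2\setminus\{0\}$, and let $Y$ be the part of $Z(G_v)$ with $y=0$. Summing over $x_v$ gives $Z(G)=4Y-Z(G_v)$. The indicator function $Q$ of $S$ is a quadratic form with polar form $\omega$. So passing from $G_v$ to $\overline G_v$ multiplies the sign of a coloring by $(-1)^{Q(y)+\sum_iQ(x_{a_i})}$. It follows that
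\[
(-1)^mZ(\overline G_v)=2Y-Z(G_v),\qquad Z(G_v^{a_1})+(-1)^mZ(\overline G_v^{\,a_1})=2Y,
\]
where in the second equality the colorings with $x_{a_1}=0$ cancel. Hence
\[
Z(G)=-5Z(G_v)-4(-1)^mZ(\overline G_v)+6\bigl(Z(G_v^{a_1})+(-1)^mZ(\overline G_v^{\,a_1})\bigr).
\]
Division by $8^{|V|}$ gives the second relation.
\end{proof}

\section{Exactly four specializations of the \texorpdfstring{$\fsl(2)$}{sl(2)}-weight system extend}\label{s:cert}

\subsection{Values on theta graphs}

\begin{lemma}\label{l:w}
For $\tau\in T_n$ we have $w(\theta(\tau))=\frac c4\cdot\rho(\tau)\bigl(\frac14,\frac14,-\frac c8\bigr)$.
\end{lemma}
\begin{proof}
For the Killing form we have $[x_\alpha,x_\beta]=\kappa\sum_\gamma\epsilon_{\alpha\beta\gamma}x_\gamma$ with $\kappa^2=-\frac12$. Consider the $3\times3$ matrices over $U(\fsl(2))$ with entries $A_{\alpha\beta}=\frac12[x_\alpha,x_\beta]$ and $X_{\alpha\beta}=x_\alpha x_\beta$. Then $X-X^{\top}=2A$. Contracting two $\epsilon$-tensors gives $A^2=\frac18(c-X^{\top})$, and $\sum_\beta[x_\alpha,x_\beta]x_\beta=\frac12x_\alpha$ gives $AX=\frac14X$. Thus
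\[
A^2-\tfrac14A-\tfrac c8=-\tfrac18X,\qquad\left(A-\tfrac14\right)\left(A^2-\tfrac14A-\tfrac c8\right)=0,\qquad\tr A^2=\tfrac c4 .
\]
Specialize $(k,s,p)=(\frac14,\frac14,-\frac c8)$. We claim that for all $i\ge-1$
\[
A^{i+1}-(A^{i+1})^{\top}=2e_iA .
\]
For $i=-1,0,1$ the left-hand side is $0$, $2A$, $\frac14A$, as claimed. Both sides satisfy the same recurrence, so the claim holds for all $i$.

In $w(\mathcal D_{i,j})$, each block of~\eqref{eq:words} together with its reversal contributes a commutator, that is, an entry of $2A$. By Lemma~\ref{l:circle},
\[
w(\langle\Theta_{0;i,j}\rangle)=\tfrac12\sum_{\alpha,\beta}\bigl((A^{i+1})_{\alpha\beta}-(A^{i+1})_{\beta\alpha}\bigr)(A^{j+1})_{\beta\alpha}
=e_i\sum_{\alpha,\beta}A_{\alpha\beta}(A^{j+1})_{\beta\alpha}.
\]
Since $A$ is skew-symmetric, only the skew-symmetric part $e_jA$ of $A^{j+1}$ contributes. So this value is $e_ie_j\tr A^2=\frac c4e_ie_j$. Finally, each leaf of $\Theta_{a;i,j}$ multiplies the value by $\frac12\bigl(c-(c-\frac12)\bigr)=\frac14=k$.
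\end{proof}

\subsection{A short certificate}
Since $\Phi=k^2(2U_4+5pU_2)-8U_6-4pU_4+32p^2U_2$, formula~\eqref{eq:minor} gives
\begin{equation}\label{eq:cert}
\Delta\Phi=k^2(2h_0h_5+3h_1h_4-5h_2h_3)-8h_0h_7+4h_1h_6+36h_2h_5-32h_3h_4 .
\end{equation}
Substitute $h_i=e_i-ke_{i-1}$ on the right-hand side, expand, and replace each $k^ae_ie_j$ by $\langle\Theta_{a;i,j}\rangle$. Call the resulting element $\mathcal C\in\mathbb I_9$.

\begin{proposition}\label{p:cert}
We have $\mathcal C\in\cK_9$ and $w(\mathcal C)=2^{-9}\,\Pi(c)$.
\end{proposition}
\begin{proof}
By construction, $\mathcal C=\theta(\tau)$ for some $\tau\in T_9$ with $\rho(\tau)=\Delta\Phi$. So $\mathcal C\in\cK_9$ by Theorem~\ref{t:main}. At $(k,s,p)=(\frac14,\frac14,-\frac c8)$ we have
\[
\Delta=\tfrac18\left(c-\tfrac38\right),\qquad s=\tfrac14,\qquad2s^2+p=-\tfrac18(c-1),\qquad k^2-4s^2+16p=-2\left(c+\tfrac3{32}\right).
\]
Now apply Lemma~\ref{l:w}.
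\end{proof}

This reproves~\cite[Proposition~2.1]{FKPU} without a computer, and it explains the roots of $\Pi$. The value $c=1$ is the point where $w$ meets the orthogonal family~(b). The value $c=-\frac3{32}$ is the point where it meets the spinor family~(c). The value $c=\frac38$ is the zero of $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:sl2}(1)]
By Proposition~\ref{p:cert}, an extension can exist only at a root of $\Pi$. At $c=0$ the function $0^{|V|}$ is an extension, and at $c=\frac38$ we have $\varphi$. At $c=1$ an extension is given in~\cite[Section~3.2]{FKPU}; see also~\cite{M03}. At $c=-\frac3{32}$ the function $\xi$ is an extension, by Proposition~\ref{p:Xi} and Theorem~\ref{t:osc}. Uniqueness follows from Theorem~\ref{thm:span}.
\end{proof}

\subsection{Polynomial coefficients}
We use two known facts. First, on a primitive element of $\mathcal A$ of degree $m\ge2$, the value of $w$ has degree at most $m/2$ in $c$ (\cite{CV97}; see also~\cite{KLMR}). Second, $w$ extends to graphs with at most $8$ vertices~\cite{Kr21}.

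\begin{proof}[Proof of Theorem~\ref{thm:sl2}(2)]
By part~(1), every element of $w(\cK_n)$ is divisible by $\Pi$. The space $\cK_n$ is the image of the degree $n$ part of the kernel of $\mathcal A\to\cF$. By the Milnor--Moore theorem, this kernel is generated as an ideal by its homogeneous primitive elements. On such an element of degree $m$, the value of $w$ is zero if $m\le8$, and has degree at most $\lfloor m/2\rfloor\le m-5$ if $m\ge9$. Since $w$ is multiplicative, all elements of $w(\cK_n)$ have degree at most $n-5$.

Conversely, let $0\le l\le n-9$. By Lemma~\ref{l:image} there is $\tau\in T_{n-l}$ with $\rho(\tau)=k^{n-l-9}\Delta\Phi$. By Theorem~\ref{t:main}, adding $l$ isolated vertices to $\theta(\tau)$ gives an element of $\cK_n$. By Lemma~\ref{l:w}, the value of $w$ on it is a nonzero scalar multiple of $c^l\,\Pi(c)$.
\end{proof}

Passing to annihilators gives a criterion that covers the specializations and the coefficients of $w$ at once. It contains the results on single coefficients in~\cite[Corollary~5.2]{FKPU}.

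\begin{corollary}
Let $\lambda$ be a linear function on polynomials in $c$ of degree at most $n$. The weight system $\lambda\circ w$ extends to a 4-invariant of graphs on $n$ vertices if and only if $\lambda$ is a linear combination of the evaluations at $0,\frac38,1,-\frac3{32}$ and the coefficients $[c^n],\dots,[c^{n-4}]$. The extension is then unique.
\end{corollary}

\end{document}
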